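\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hn}{\hat\nabla}
\begin{document}

\title{\bf Scalar--Tensor Theories with $\Phi$--dependent masses:
bounds that survive screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limits on scalar--tensor theories from the constancy of gauge couplings
compare measurements made inside galaxies with a homogeneous cosmological
solution. Screening can spoil this comparison. We determine by how much.
For any number of scalars, any mass functions and any non--negative
potential, the mean of a canonical field over galaxies differs from its
volume mean by at most $H\sqrt{6(1-\Omega_m)J}$ in reduced Planck units,
where $J$ is the first moment of the two--point correlation function. The
inequality is exact, needs no symmetry, and has an optimal constant. We
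also prove a bound for a single observer and a sharp lower bound on the
mass of a halo in which the fields are displaced. With standard clustering
inputs the gap is below $0.02$. Hence no potential and no additional
modulus can freeze the string dilaton in galaxies while it rolls through a
sizeable fraction of the Planck mass elsewhere.
\end{abstract}

\section{Introduction}

In General Relativity (GR) masses and gauge couplings take the same values
at every event. In the Jordan--Brans--Dicke (JBD) theory and in string
effective theories they are functions of scalar fields, and different
particles may depend on these fields in different ways. The simplest
example, due to Damour {\em et al.} \cite{DGG}, has one massless scalar and
two sectors, visible and invisible, with\footnote{We set $8\pi G=c=1$ in
the Einstein frame. The dilaton of ref.\cite{CGQ} is $\sqrt2\,\phi$, so our
$\beta_I,\beta_V$ are theirs.}
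\begin{equation}\label{CGQ}
m_j\propto e^{\sqrt2\beta_j\phi}\quad (j=V,I),\qquad
2\omega+3=\frac{1}{4\beta_V^2}\ .
\end{equation}
Casas, Garc\'{\i}a--Bellido and Quir\'os \cite{CGQ} observed that, if
$\phi$ is the string dilaton, it also controls the fine--structure
constant, with $|d\ln\alpha/d\phi|=\sqrt2$. From terrestrial limits on
$\delta\alpha$ they obtained their strongest constraint,
$\beta_I\beta_V<1.7\times10^{-8}$. They concluded that the dilaton cannot
be a cosmologically evolving JBD field, although other moduli can. Atomic
clocks have since tightened limits of this kind considerably
\cite{FIL,MEL}.

All these limits identify the field on Earth with the field in the
homogeneous background. Wetterich \cite{WET} and Jacobson \cite{JAC} argued
for this identification in particular settings. Shaw and Barrow \cite{SB}
derived it by matched asymptotic expansions, for one light and weakly
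coupled field on Tolman--Bondi and Szekeres backgrounds. With a potential,
however, the field can be pinned by the local density \cite{KW,OP}, and
further screening mechanisms appear with several fields \cite{BBDS}. The
recent analysis of Melchiorri \cite{MEL} therefore leaves screened and
multi--field models outside its scope. The closest no--go result is that of
Wang, Hui and Khoury \cite{WHK}, who excluded a large cosmological change
of the masses for one field that adiabatically follows a minimum depending
monotonically on the density.

In this paper we give a bound that requires none of these assumptions. To
hold a field at one value in galaxies and at another between them costs
gradient energy, and the expansion rate limits the energy available. For
any function $F$ of the scalars whose gradient is at most one, we prove
\begin{equation}\label{MAIN}
\big|\,\av{F}_{\rm galaxies}-\av{F}_{\rm volume}\big|\le
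H\sqrt{6(1-\Omega_m)J}\ ,\qquad J=\int_0^\infty \xi(r)\,r\,dr\ ,
\end{equation}
and show that the constant cannot be lowered. The precise statement is in
sect.3.3. Since the scalar field equation is never used, the potential and
the couplings to matter are arbitrary.

The idea that gravity limits spatial field excursions is due to Nicolis
\cite{NIC} (see also \cite{KP}, and \cite{HW} for excursions along light
rays). He treated static configurations, either in Newtonian gravity or
with spherical symmetry, and asked for an extension to general
configurations in GR. Two of our inequalities provide such an extension. To
our knowledge they, and eq.(\ref{MAIN}), are new.

In sect.2 we define the class of theories. In sect.3 we prove the
inequalities. In sect.4 we combine them with observations, and in sect.5 we
apply them to the dilaton. Sect.6 contains our conclusions.

\section{Gravity theories with several scalars and $\Phi$--dependent masses}

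In this section we fix our assumptions and isolate the field equation that
we shall need. The action in the Einstein frame is
\begin{equation}\label{S}
S=\int d^4x\sqrt{-g}\left(\frac12R-\frac12h_{AB}(\phi)\,
\partial_\mu\phi^A\partial^\mu\phi^B-V(\phi)\right)+S_m\ .
\end{equation}
The scalars take values in a connected Riemannian manifold, the moduli
space, with metric $h_{AB}$ and distance $d$. The masses and gauge
couplings in $S_m$ are arbitrary functions of $\phi$. We assume only that
$V\ge0$ and that the energy density $\rho$ derived from $S_m$ is
non--negative.

We call $F$ a {\em unit function} if $|F(\phi_1)-F(\phi_2)|\le
d(\phi_1,\phi_2)$. Examples are a canonically normalized field, the
distance to any subset of moduli space, and $b_j^{-1}\ln m_j$, where $b_j$
is the supremum of the gradient of $\ln m_j$. Evaluated on a field
configuration, a unit function obeys, almost everywhere,
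\begin{equation}\label{LIP}
|\nabla F|^2\le|\nabla\phi|^2\equiv
h_{AB}\nabla_i\phi^A\nabla^i\phi^B\ .
\end{equation}

Take any spacelike slice, with metric $\gamma_{ij}$ and extrinsic curvature
$H\gamma_{ij}+A_{ij}$, where $A_{ij}$ is traceless. If $\Pi$ is the normal
derivative of $\phi$, the Hamiltonian constraint reads
\begin{equation}\label{HAM}
R_\gamma=|\nabla\phi|^2+|\Pi|^2+|A|^2+2\rho+2V-6H^2\ .
\end{equation}
Write $\gamma=\psi^4\hat\gamma$, where $\hat\gamma$ is any metric in the
conformal class, and let $U=\ln\psi$. Then $\psi^4R_\gamma=\hat
R-8\hn^2U-8|\hn U|^2$ and $\psi^4|\nabla\phi|^2=|\hn\phi|^2$. Dropping
three squares we obtain
\begin{equation}\label{KEY}
|\hn\phi|^2\le B-8\hn^2U\ ,\qquad
B\equiv(6H^2-2\rho-2V)\,\psi^4+\hat R\ .
\end{equation}
This involves no approximation. In the usual description of a perturbed
flat universe $\hat\gamma$ is the flat background metric and
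$\psi^4=1-2\Psi$, with $\Psi$ the spatial gravitational
potential.\footnote{Conformal flatness is not essential. The three--torus
carries no metric of positive scalar curvature \cite{SYT}, so each of its
conformal classes contains a $\hat\gamma$ with $\hat R\le0$.}

\section{Bounds on the spatial variation of the scalars}

We consider in turn an isolated halo, a single observer and a population of
galaxies. We then show that the last bound improves when the field is
massless.

\subsection{Non--linear effects: The halo of a galaxy}

Let the slice be complete and asymptotically flat, with the standard
fall--off and ADM mass $M$, and let $\phi\to\phi_\infty$ at infinity.
Suppose that
\begin{equation}\label{RPOS}
R_\gamma\ge|\nabla\phi|^2\ .
\end{equation}
By (\ref{HAM}) this holds on every maximal slice. It also holds for an
overdensity in an expanding universe if $\rho+V+\frac12|\Pi|^2\ge3H^2$
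everywhere, and $M$ is then the excess mass. Assume that
$d(\phi,\phi_\infty)\ge\Delta>0$ throughout a compact region $\Omega$. We
measure the size of $\Omega$ by its capacity,
\begin{equation}\label{CAP}
C=\frac1{4\pi}\inf\int|\nabla Y|^2\,dv_\gamma\ ,\qquad
Y=0\ \mbox{on}\ \Omega,\quad Y\to1\ \mbox{at infinity},
\end{equation}
which equals the radius for a ball in flat space.

We use the positive mass theorem: a complete asymptotically flat
three--manifold with non--negative scalar curvature has $M\ge0$
\cite{SY,WIT}. The first step is the conformal deformation of
ref.\cite{SY}. Since $R_\gamma\ge0$, the equation
$-8\nabla^2u+R_\gamma u=0$ has a positive solution with
$u=1-\mu/r+\dots$ at infinity. The metric $u^4\gamma$ is scalar flat and
its mass, in units of length, is $GM-2\mu$. Hence $GM\ge2\mu$. Multiplying
the equation by $u$ and integrating gives
\begin{equation}\label{MU}
GM\ge2\mu=\frac1{16\pi}\int\left(8|\nabla u|^2+R_\gamma u^2\right)dv_\gamma\ .
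\end{equation}

Now define
\begin{equation}
\theta_0=\min\left(\frac{\Delta}{\sqrt8},\frac\pi2\right),\quad
\theta=\min\left(\frac{d(\phi,\phi_\infty)}{\sqrt8},\theta_0\right),\quad
Y=\frac{u\sin(\theta_0-\theta)}{\sin\theta_0}\ .
\end{equation}
Eqs.(\ref{LIP}, \ref{RPOS}) give $R_\gamma\ge8|\nabla\theta|^2$, and the
Cauchy--Schwarz inequality gives
$\sin^2\theta_0\,|\nabla Y|^2\le|\nabla u|^2+u^2|\nabla\theta|^2$. The
integrand in (\ref{MU}) is therefore at least
$8\sin^2\theta_0\,|\nabla Y|^2$. Since $Y$ is admissible in (\ref{CAP}), we
conclude that
\begin{equation}\label{HALO}
\boxed{\ GM\ge2\,C\sin^2\theta_0\ }\ .
\end{equation}
In weak fields this says $\Delta\le2\sqrt{GM/C}$. Lower bounds on the mass
by a capacity are known for horizons and other boundaries
\cite{BRA,MIA}. Here the scalar field takes the place of the boundary
condition.

Eq.(\ref{HALO}) is sharp for every shape and every $\Delta<\sqrt2\,\pi$.
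Take one scalar, $V=0$ and time--symmetric data. Let $\Omega\subset\mathbb
R^3$ have a smooth boundary and connected complement. Let $f$ equal one on
$\Omega$ and be harmonic outside, with $f\simeq C_0/r$ at infinity. Put
\begin{equation}\label{EXT}
\theta=\theta_0f\ ,\qquad\phi=\sqrt8\,\theta\ ,\qquad
\psi=\frac{\cos(\theta_0-\theta)}{\cos\theta_0}\ ,\qquad
\gamma_{ij}=\psi^4\delta_{ij}\ .
\end{equation}
From $R_\gamma=-8\psi^{-5}\partial^2\psi$ one finds
\begin{equation}\label{RHO}
2\rho=R_\gamma-|\nabla\phi|^2=
-\frac{8\sin(\theta_0-\theta)}{\psi^5\cos\theta_0}\,\partial^2\theta\ .
\end{equation}
This vanishes, because $\partial^2\theta$ is supported where
$\theta=\theta_0$. The fall--off of $\psi$ gives
$GM=2\theta_0C_0\tan\theta_0$. The function
$Y=\tan(\theta_0-\theta)/\tan\theta_0$ satisfies
$\psi^2\partial_iY=-\partial_i\theta/(\sin\theta_0\cos\theta_0)$. It is
thus harmonic for $\gamma$ outside $\Omega$, and its flux gives
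$C=\theta_0C_0/(\sin\theta_0\cos\theta_0)$. So (\ref{HALO}) is an
equality.\footnote{The field has a kink on $\partial\Omega$. To remove it,
replace $f$ by $g(f)$, with $g$ smooth, concave and non--decreasing,
$g(0)=0$, and $g=1$ near $1$. Then (\ref{RHO}) is a smooth non--negative
dust density, and equality is approached as $g'(0)\to1$.}

For example, in an isolated halo of $1.5\times10^{12}M_\odot$ the fields
cannot be displaced by more than $6\times10^{-3}$ throughout a region of
capacity $10$ kpc.

\subsection{Local effects: Terrestrial experiments}

A laboratory has a very small capacity, so it needs a different argument.
Let $D$ be a bounded region of an arbitrary slice, with smooth boundary.
Let $\hat G$ be the Dirichlet Green function of $-\hn^2$ on $D$, with its
pole at the observer $x$, and put $\tau=4\pi\hat G$. On each regular level
surface of $\tau$ define
\begin{equation}
[f]_s=\frac1{4\pi}\oint_{\tau=s}f\,|\hn\tau|\,d\hat A\ .
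\end{equation}
Gauss' law gives $[1]_s=1$, so this is an average. Between two levels
$0<s_1<s_2$ the function $\tau$ is harmonic, and therefore
\begin{equation}\label{SHELL}
[f]_{s_2}-[f]_{s_1}=\frac1{4\pi}\int_{s_1<\tau<s_2}\hn f\cdot\hn\tau\,
d\hat v\ .
\end{equation}
The choice $f=\ln\tau$ shows that the integral of $|\hn\tau|^2/\tau$ over
this shell is $4\pi\ln(s_2/s_1)$. Now take $f=F$ and apply Cauchy--Schwarz
with weight $\tau$:
\begin{equation}
\big([F]_{s_2}-[F]_{s_1}\big)^2\le\ln\frac{s_2}{s_1}\,
\int_D\hat G\,|\hn\phi|^2\,d\hat v\ .
\end{equation}
Inserting (\ref{KEY}) and using Green's formula for $U$, we find
\begin{equation}\label{LOC}
\boxed{\ \big([F]_{s_2}-[F]_{s_1}\big)^2\le\ln\frac{s_2}{s_1}
\left(4\Psi_D+\int_D\hat G\,B\,d\hat v\right)}\ ,
\end{equation}
where $\Psi_D\equiv2\,(U(x)-[U]_0)$. In weak fields $\Psi_D$ is the depth
of the potential well at $x$ below the boundary of $D$.

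If $\hat\gamma$ is flat and $D$ is a ball of radius $L$ about $x$, then
$\tau=1/r-1/L$ and $\int\hat G\,d\hat v=L^2/6$. The averages of $F$ over
the spheres of radii $\ell<L/2$ and $L/2$ then differ by at most
\begin{equation}\label{BALL}
\left[\ln\frac L\ell\,\Big(4\Psi_D+L^2\max_D(H^2\psi^4)\Big)\right]^{1/2}.
\end{equation}
For $H=0$ and weak fields this reduces to the Newtonian bound of
ref.\cite{NIC}. The profile $\phi\propto\ln r$ found there shows that the
coefficient $4$ is optimal.

\subsection{Cosmological effects: Galaxies and voids}

Let the slice be closed,\footnote{One may think of a periodic box much
larger than the observed volume.} and denote by $\av{\cdot}$ the volume
average for $\hat\gamma$. Averaging (\ref{KEY}) removes the Laplacian and
leaves
\begin{equation}\label{FRI}
\av{|\hn\phi|^2}\le\av B\ .
\end{equation}
This is a conformally weighted form of the averaged Friedmann equation
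\cite{BUC}.

Describe the sites at which constants are measured by a density $n\ge0$
with $\av n=1$. The sites need not trace the mass. Define $\chi$ and $J$ by
\begin{equation}
-\hn^2\chi=n-1\ ,\qquad J=\av{|\hn\chi|^2}\ .
\end{equation}
On a flat torus $J=\sum_{k\ne0}|n_k|^2/k^2$. For a large volume this is
$\int_0^\infty\xi(r)\,r\,dr$, where $\xi$ is the two--point function of
$n$. The same integral appears in the cosmic energy equation \cite{PEE}.

An integration by parts gives $\av{nF}-\av F=\av{\hn\chi\cdot\hn F}$.
Cauchy--Schwarz and eqs.(\ref{LIP}, \ref{FRI}) then yield our main
inequality,
\begin{equation}\label{POP}
\boxed{\ \big|\av{nF}-\av F\big|\le\delta\equiv\sqrt{J\av B}\ }\ .
\end{equation}
It holds for every unit function, on every closed slice of every solution.
Suppose that $H$ is constant on the slice and $\av{\hat R}\le0$. Scale
$\hat\gamma$ so that $\av{\psi^4}=1$, and define
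$\Omega_m=\av{\rho\psi^4}/3H^2$. Then $\av B\le6H^2(1-\Omega_m)$, which
proves (\ref{MAIN}).

The constant is optimal for every smooth non--constant $n$ on a flat torus,
already in the theory (\ref{CGQ}). Take $F=\phi=c\chi$, and let $\psi>0$ be
the ground state of
\begin{equation}\label{EIG}
-8\,\partial^2\psi-c^2|\partial\chi|^2\psi=-\lambda\psi\ .
\end{equation}
Then $R_\gamma=|\nabla\phi|^2-\lambda\psi^{-4}$. Choose $\Pi=A=0$, a
constant $H$, and dust at rest with $2\rho=6H^2-\lambda\psi^{-4}$. This
density is positive for $H$ large enough. Both constraint equations hold,
and $B=\lambda$. First--order perturbation theory in (\ref{EIG}) gives
$\lambda=c^2J+O(c^4)$, while $\av{nF}-\av F=cJ$. The ratio of the two sides
of (\ref{POP}) therefore tends to one as $c\to0$.

\subsection{Massless fields}

The gap $\delta$ does not depend on the couplings. For a massless field one
expects a gap proportional to them \cite{SB}. We now obtain such an
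estimate for the site average, with no symmetry, by the standard energy
method.

Take a metric $-N^2d\eta^2+\gamma_{ij}dx^idx^j$ on a torus, for
$\eta\ge\eta_i$. In this subsection averages, the root mean square norm
$\|\cdot\|$ and $J$ refer to the flat comoving coordinates. Write
$\sqrt\gamma/N=a^2p$ and $N\sqrt\gamma\,\gamma^{ij}=a^2q^{ij}$, with
$a(\eta)$ non--decreasing. The field equation $\Box\phi=\varrho$ becomes
\begin{equation}\label{WAVE}
a^{-2}(a^2p\,\phi')'-\partial_i(q^{ij}\partial_j\phi)=-\sigma\ ,\qquad
\sigma=a^{-2}N\sqrt\gamma\,\varrho\equiv\av\sigma+\partial_iX^i\ .
\end{equation}
We assume that $p$ and the eigenvalues of $q$ are within $\epsilon\le0.1$
of one. We also assume $|p'|\le\kappa p$ and $q'\le\kappa q$ for some
$\kappa(\eta)$ with $\int\kappa\,d\eta\le0.1$. The density contrast is not
required to be small.

Define $\phi_0(\eta)$ by $\phi_0(\eta_i)=\av\phi$ and
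$\phi_0'=\av{p\,\phi'}$. The average of (\ref{WAVE}) is then exactly the
homogeneous equation $(a^2\phi_0')'=-a^2\av\sigma$. The difference
$v=\phi-\phi_0$ obeys (\ref{WAVE}) with $\sigma$ replaced by
$\partial_iX^i+Z$, where $Z=a^{-2}(a^2(p-1)\phi_0')'$. Put
$e^2=\av{p\,v'^2+q^{ij}\partial_iv\,\partial_jv}$. Multiplying the equation
by $v'$, averaging, and dropping the Hubble friction, we get
\begin{equation}\label{EN}
\tfrac12(e^2)'\le\tfrac12\kappa e^2+\av{X\cdot\partial v}'
-\av{X'\cdot\partial v}-\av{Zv'}\ .
\end{equation}
Let $e_*$ be the maximum of $e$ on the time interval, and let
\begin{equation}
Q=e(\eta_i)+\|X(\eta_i)\|+\int\big(\|X'\|+\|Z\|\big)\,d\eta\ .
\end{equation}
Both $\|\partial v\|$ and $\|v'\|$ are at most $e_*/\sqrt{1-\epsilon}$, and
$\|X\|\le\|X(\eta_i)\|+\int\|X'\|d\eta$. Integrating (\ref{EN}) gives
$0.9\,e_*\le4Q/\sqrt{1-\epsilon}$, so that
$\|\partial v\|,\|v'\|\le5Q$. Moreover
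$\av v'=(1-\av p)\phi_0'-\av{(p-1)v'}$ and $\av v(\eta_i)=0$. Using
$\av{nv}-\av v=\av{\partial\chi\cdot\partial v}$ as before, we arrive at
\begin{equation}\label{TRACK}
|\av{n\phi}-\phi_0|\le5Q\sqrt J+\epsilon\int\big(|\phi_0'|+5Q\big)\,d\eta\ .
\end{equation}
On a given background the right--hand side scales linearly with the source
and the initial data.

\section{Phenomenological constraints}

The inequalities above are proved. The numbers in this section and the next
also depend on astrophysical inputs, which we state as we use them.

Quasar absorption lines measure $\alpha$ in the gas around galaxies. Murphy
{\em et al.} \cite{MUR} find a weighted mean
$\delta\alpha/\alpha=(-0.5\pm0.5\pm0.4)\times10^{-6}$ relative to the
laboratory, for $0.6<z<2.4$. We use
\begin{equation}\label{QSO}
|\delta\alpha/\alpha|<2\times10^{-6}\qquad(z\simeq1)\ ,
\end{equation}
and assume that the measured absorbers are a fair sample of their
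population.

We model this population as balls of comoving radius $r_g=0.1\,h^{-1}$Mpc
around galaxies of density $n_g=0.01\,h^3$Mpc$^{-3}$. For the galaxies we
take the usual correlation function $(r_0/r)^{1.8}$ \cite{PEE}, with
$r_0=5\,h^{-1}$Mpc, cut off at $r_1=50\,h^{-1}$Mpc. Adding the contribution
of each ball to itself,\footnote{If the gas in a ball forms $N_c$ clouds of
radius $r_c$, there is a further term $3/(10\pi n_gN_cr_c)$. It is smaller
than the second term of (\ref{JEST}) when $N_cr_c>r_g$, as is the case for
small clouds with a covering factor of order one. The value we adopt allows
for it.}
\begin{equation}\label{JEST}
J\le5\,r_0^{1.8}r_1^{0.2}+\frac3{10\pi n_gr_g}\simeq
(200+95)\,h^{-2}{\rm Mpc}^2\ .
\end{equation}
We adopt a comoving $\sqrt J\le20\,h^{-1}$Mpc. For $z\le2.4$ the expansion
rate obeys $aH\le1.05\,H_0$.\footnote{Redshifts compare atoms in different
galaxies. They measure the Einstein--frame expansion when Newton's
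constant, in atomic units, is the same in those galaxies. Otherwise
$\delta$ changes in proportion to $H$.} Even if we discard the factor
$1-\Omega_m$, eq.(\ref{MAIN}) gives
\begin{equation}\label{DELTA}
\delta<0.02\ .
\end{equation}
This number grows only as the square root of $J$.

For the present epoch we start from the Earth. In (\ref{BALL}) take $\ell$
equal to the Earth's radius and $L=2r_g$, so that $\ln(L/\ell)\simeq35$.
Take $\Psi_D\le3\times10^{-6}$, about twice the depth suggested by the
Galactic escape velocity. The field on the Earth's surface is then within
about $0.02$ of its mean at distance $r_g$. If our Galaxy is typical, it is
within $0.04$ of the volume mean. Combining the two epochs,
\begin{equation}\label{DRIFT}
\big|\av F_z-\av F_0\big|\le\big|F_{\rm abs}(z)-F_\oplus\big|+0.06
\end{equation}
for every unit function. Here $F_{\rm abs}$ is the mean over absorbers and
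$F_\oplus$ the terrestrial value.

Consider first a canonical field with $\ln\alpha=\zeta\phi+{\rm const}$,
whose volume mean changes by $\Delta\phi$ between $z\simeq1$ and today.
Eqs.(\ref{QSO}, \ref{DRIFT}) give
\begin{equation}\label{ZETA}
|\zeta|\,\big(|\Delta\phi|-0.06\big)<2\times10^{-6}\ ,
\end{equation}
whatever the potential and the couplings to matter. Dark energy with
constant $w=-0.9$ and $\Omega_\phi=0.7$ today has
$|\Delta\phi|=\int\sqrt{3(1+w)\Omega_\phi}\,d\ln a\simeq0.26$. Then
$|\zeta|<10^{-5}$. Screening can relax the unscreened quasar limit on such
a field by at most $30\%$.

Newton's constant in visible units is $G_{\rm vis}\propto m_V^2$, so
$(2b_V)^{-1}\ln G_{\rm vis}$ is a unit function. By (\ref{DRIFT}), the
cosmological change of $\ln G_{\rm vis}$ exceeds its change in galaxies by
at most $0.12\,b_V$. Self--acceleration needs a change of order one
\cite{WHK}. If $G_{\rm vis}$ is nearly constant in galaxies, it is
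therefore excluded for $b_V\lesssim1$, with any number of fields and with
or without adiabatic tracking. Within its own class of models the limit of
ref.\cite{WHK} is much tighter.

\section{String theory}

At tree level in the heterotic string $\alpha^{-1}\propto{\rm Re}\,S$, and
the K\"ahler potential contains $-\ln(S+\bar S)$. The function
$\phi=2^{-1/2}\ln{\rm Re}\,S$ is then a unit function on the whole moduli
space, including the axion and the compactification moduli. We may
therefore use (\ref{POP}) and (\ref{ZETA}) with $|\zeta|=\sqrt2$. Up to the
negligible error (\ref{QSO}),
\begin{equation}\label{DIL}
|\av\phi_{z\simeq1}-\phi_\oplus|<0.02\ ,\qquad|\Delta\phi|<0.06\ .
\end{equation}
For the masses (\ref{CGQ}) this means
\begin{equation}
|\Delta\av{\ln m_I}|<0.085\,|\beta_I|\ ,\qquad
|\Delta\av{\ln G_{\rm vis}}|<0.17\,|\beta_V|\ .
\end{equation}
A dilaton that rolls as dark energy with constant $w$ close to $-1$ has
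$|\Delta\phi|\simeq0.8\sqrt{1+w}$, so it must have $1+w<0.006$. The
conclusion of ref.\cite{CGQ} thus holds for every non--negative potential,
including those that screen through the density or through the axion.

Threshold corrections and the other moduli can be included as follows. Let
${\cal A}$ be the subset of moduli space on which the gauge couplings agree
with their terrestrial values within the accuracy of a single absorber.
Suppose that the sites lie in ${\cal A}$, and take $F=d(\phi,{\cal A})$ in
(\ref{POP}). Then
\begin{equation}\label{TUBE}
\av{d(\phi,{\cal A})}\le\delta\ .
\end{equation}
In particular, the fraction of space in which the fields are farther than
$\Delta$ from ${\cal A}$ is at most $\delta/\Delta$. Motion along
${\cal A}$ is the exception identified in ref.\cite{CGQ}.
Eq.(\ref{TUBE}) shows that, up to $\delta$, there is no other.

Finally we return to the massless theory (\ref{CGQ}), with constant $V$ and
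with $\beta_I,\beta_V>0$ treated as free parameters. To first order in the
couplings $\av\varrho=b\bar\rho$, where $b=\sqrt2\,\bar\beta$ and
$\bar\beta=0.84\,\beta_I+0.16\,\beta_V$ is weighted by the cosmic
abundances. Without its decaying mode, the homogeneous solution is
$\dot\phi_0=-b\bar\rho\,t$. In a flat universe with
$\sinh^2y=(\Omega_\Lambda/\Omega_m)(1+z)^{-3}$ this integrates to
\begin{equation}
|\Delta\phi_0|=\tfrac43\,b\,\big[\ln\sinh y-y\coth y\big]_{z=1}^{z=0}
\simeq0.9\,b\qquad(\Omega_m=0.3)\ .
\end{equation}
We assume that the right--hand side of (\ref{TRACK}) is below $0.1\,b$, and
that the Earth is a typical site.\footnote{The first assumption rests on an
estimate, not on a proof. Smooth the matter over a kiloparsec. A mean
square density contrast of $10^5$ and velocities of $600$ km/s give
$Q\sim bH_0$. With $\epsilon\sim10^{-4}$, the right--hand side of
(\ref{TRACK}) is then about $0.04\,b$.} The site average then drifts by at
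least $0.7\,b$, and (\ref{QSO}) implies
\begin{equation}\label{PROD}
\bar\beta<1.5\times10^{-6}\ ,\qquad\beta_I\beta_V<4\times10^{-12}\ .
\end{equation}
For $\beta_I=\beta_V$ this is $2\omega+3>10^{11}$. The numerical gain over
ref.\cite{CGQ} comes from newer data, and clocks give still smaller numbers
if the local drift is assumed equal to the homogeneous one
\cite{FIL,MEL}. What (\ref{TRACK}) adds is an explicit bound on the error
made in a strongly clustered universe.

\section{Conclusions and Outlook}

We have shown that limits on varying constants obtained inside galaxies
constrain the cosmological evolution of every theory of the form
(\ref{S}). The only loss is an additive gap in field space, given by
(\ref{POP}). This gap is fixed by the expansion rate and the clustering of
the measured sites, and is about two percent of the reduced Planck mass. We
have also proved the sharp halo inequality (\ref{HALO}) and the
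single--observer bound (\ref{LOC}). All three are exact consequences of the
Hamiltonian constraint.

For string theories, the exclusion of a rapidly rolling dilaton no longer
depends on homogeneity, on the absence of a potential, or on there being
one field. The cosmological moduli must remain close to the locus on which
the gauge couplings take their terrestrial values.

The results have limits. Eq.(\ref{POP}) says nothing about drifts smaller
than $\delta$, for which one needs the field equation, as in
(\ref{TRACK}). Its optimality has been shown for initial data, and we have
not constructed a model that saturates it for a Hubble time. Kinetic and
Vainshtein screening are outside the class (\ref{S}). It would be
interesting to know whether a similar inequality holds for them.

\end{document}
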